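% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\input xy
\xyoption{all}
\magnification=1200
\define\Hom{\operatorname{Hom}}
\define\po{\mathbin{\square}}
\NoRunningHeads

\topmatter

\title Path Spaces and the Oka Principle \endtitle

\abstract We give a short proof of L\'arusson's characterization of the
fibrations in the intermediate model structure on prestacks on the Stein
site, and hence of his theorem that a holomorphic map is a fibration if
and only if it is Oka. Both sides of the characterization reduce to one
strict lifting property of a fibrewise mapping path space. The proof uses
no model structure on prestacks and no transfinite induction on spaces of
liftings. It also yields an explicit set of generating acyclic
cofibrations.
\endabstract

\endtopmatter

\document

\subhead 1. Introduction \endsubhead
For suitable holomorphic maps $X\to Y$, the Oka Principle says that a
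lifting problem posed by a closed submanifold $T$ of a Stein manifold $S$
has a holomorphic solution whenever it has a continuous one, and that the
same is true in families. L\'arusson \cite{L1} turned this into a
statement of homotopical algebra. He placed complex manifolds in a
category of prestacks, with a model structure whose cofibrations are
generated by the inclusions $T\to S$ with simplicial parameters. His main
theorem \cite{L1, Thm\. 19} describes all the fibrations. It implies that
the holomorphic ones are exactly the Oka maps \cite{L1, Cor\. 20}. This
theory is reviewed in \cite{FL, \S7} and in the appendix to \cite{F}, and
the holomorphic cofibrations have recently been classified \cite{GKW}. We
know of no proof of the main theorem besides the original one. Here we
give a simpler proof in the same generality.

The difficulty is that a fibration must lift against every acyclic
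cofibration, whereas the Oka property only concerns the inclusions
$T\to S$, and asks for a weak equivalence between two spaces of liftings.
In \cite{L1}, this weak equivalence is carried from the inclusions to the
generating cofibrations, then through pushouts, retracts, and finite
compositions, and finally through transfinite compositions, using a model
structure on towers. The converse applies Brown's Lemma in an over-under
category of the intermediate structure, whose construction rests on
\cite{TV} and \cite{J}. The route by Bousfield localization in
\cite{L1, \S22} begins by running the same induction.

We avoid these steps by expressing the Oka property as a {\it strict}
lifting property, which passes from the generators to all cofibrations
automatically. Loosely speaking, let $E$ consist of the continuous maps
into $X$ whose projections to $Y$ are holomorphic. Let $Z$ consist of the
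holomorphic maps into $X$, each equipped with a continuous deformation
along the fibres, and let $q:Z\to E$ take a deformation to its end. The
Oka property makes $q$ lift against all cofibrations. Since $E\to Y$ is a
fibration for topological reasons, $Z\to Y$ is then a fibration. But $X$
is a retract of $Z$ over $Y$. For the converse, we read a lifting problem
for $q$ as a lifting problem for $X\to Y$ on a cylinder.

The tools are classical. The prestack $E$, and the fact that it is fibred
over the target, are taken from L\'arusson's proof; criteria involving
such a pullback go back to Bousfield and Friedlander \cite{BF, App\. A}.
The object $Z$ is the one in Brown's Factorization Lemma \cite{B}.
Detecting weak equivalences by lifting up to homotopy is a standard
device, developed for simplicial presheaves in \cite{DI}. The closest
general result we know is Isaev's \cite{I, \S3}, which uses relative
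cylinders to detect the fibrations with fibrant target in a given model
category. Mapping cylinders of prestacks appear in \cite{L2}. Our
contribution is to apply the path space to $X\to E$ and use the retraction
$Z\to X$ in place of the induction.

Sections 2 and 3 recall the definitions. The proof consists of Lemma 4,
the construction in Section 5, and the three steps after Theorem 6. It
assumes only the basic homotopy theory of simplicial sets \cite{GJ}.

\subhead 2. Prestacks \endsubhead
The setting is that of \cite{L1}. Spaces $\Cal O(X,Y)$ and $\Cal C(X,Y)$
of holomorphic and continuous maps have the compact-open topology, and $s$
is the singular functor. Stein manifolds form a simplicial category
$\Cal S$ with mapping spaces $s\Cal O(\cdot,\cdot)$, whose terminal object
is the point $\frak p$. A {\it prestack} is a contravariant simplicial
functor from $\Cal S$ to simplicial sets. In the simplicial category
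$\frak S$ of prestacks, limits, colimits, and products with simplicial
sets are formed pointwise. We identify a complex manifold $X$ with the
prestack $s\Cal O(\cdot,X)$, and a simplicial set $K$ with the constant
prestack $\frak p\times K$. The Yoneda lemma gives $\Hom(S,F)=F(S)$ for
Stein $S$.

For a prestack $F$ and a simplicial set $K$, put $LF=F(\frak p)$ and
$RK=\Hom(s\,\cdot\,,K)$. The functor $L$ preserves limits and colimits, and
$$\Hom(K,F)=\Hom(K,LF),\qquad \Hom(F,RK)=\Hom(LF,K).$$
The first identity is the Yoneda lemma. So is the second when
$F=S\times\Delta^n$, and every prestack is a colimit of these. Write
$P=RL$. The two adjunctions give natural maps $LF\to F$ and
$\eta:F\to PF$, both equal to the identity at $\frak p$.

A map $f$ of prestacks is {\it acyclic} if $Lf$ is a weak equivalence. As
noted in \cite{L1, \S4}, this agrees with the definition by homotopy
sheaves for the topology of Stein open covers. Indeed, a ball $U$
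contracts through holomorphic maps, so $F(\frak p)\to F(U)$ is always a
homotopy equivalence, and every cover is refined by balls. This gives one
implication. For the other, every cover of $\frak p$ has a section, so
sheafification does not change values at $\frak p$.

\subhead 3. Intermediate and coarse fibrations \endsubhead
We say that $f$ {\it lifts against} $i$ if $f$ has the right lifting
property with respect to $i$. For maps $i:A\to B$ and $f:F\to G$ of
prestacks and a map $k:K\to K'$ of simplicial sets, write
$$\gather
i\po k:\ B\times K\cup_{A\times K}A\times K'\to B\times K',\\
\langle i,f\rangle:\ \Hom(B,F)\to\Hom(B,G)\times_{\Hom(A,G)}\Hom(A,F).
\endgather$$
By adjunction, $f$ lifts against $i\po k$ if and only if
$\langle i,f\rangle$ lifts against $k$. A vertex in the target of
$\langle i,f\rangle$ is a commuting square from $i$ to $f$. The fibre over
it is the {\it simplicial set of liftings} in that square.

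A {\it Stein inclusion} $j:T\to S$ is the inclusion of a closed complex
submanifold in a Stein manifold. We allow $T$ to be the initial prestack
$\varnothing$, in which case $F(T)=\Hom(T,F)$ is a point. Let $C$ be the
set of maps $j\po(\partial\Delta^n\to\Delta^n)$, where $j$ is a Stein
inclusion and $n\geq0$. Thus $f$ lifts against $C$ if and only if every
$\langle j,f\rangle$ is an acyclic Kan fibration. The {\it intermediate
cofibrations} form the closure $\Cal C$ of $C$ under pushouts, retracts,
and transfinite compositions. An {\it intermediate fibration} is a map
that lifts against the acyclic maps in $\Cal C$.

Three things are immediate. A map that lifts against $C$ lifts against
$\Cal C$. The functor $L$ takes maps in $\Cal C$ to monomorphisms. And
$j\po k\in\Cal C$ for every monomorphism $k$ of simplicial sets, because
$k$ is built by attaching simplices along their boundaries. Taking $j$ to
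be $\varnothing\to\frak p$ shows that $k$ itself, as a map of constant
prestacks, lies in $\Cal C$.

Call $f$ a {\it coarse fibration} if $\langle j,f\rangle$ is a Kan
fibration for every Stein inclusion $j$. (The name is suggested by
\cite{L1, \S22}.) Taking $T=\varnothing$, we see that then every $f(S)$,
and in particular $Lf$, is a Kan fibration.

\proclaim{4. Lemma} {\rm (a)} Coarse fibrations are closed under
composition and pullback, and every intermediate fibration is a coarse
fibration.

{\rm (b)} If $u$ is a Kan fibration, then $Ru$ is an intermediate
fibration. If $u$ is also acyclic, then $Ru$ lifts against $C$.
\endproclaim

\demo{Proof} (a) The coarse fibrations are the maps that lift against all
$j\po(\Lambda^n_m\to\Delta^n)$, and these are acyclic maps in $\Cal C$.

(b) The map $Ru$ lifts against $i$ if and only if $u$ lifts against $Li$,
and $Li$ is a monomorphism for $i\in\Cal C$.
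\qed\enddemo

\subhead 5. The mapping path space \endsubhead
Let $f:F\to G$ be a coarse fibration. Let
$$V=\Hom(\Delta^1,LF)\times_{\Hom(\Delta^1,LG)}LG$$
be the simplicial set of paths in $LF$ lying over constant paths in $LG$,
with end point maps $v_0,v_1:V\to LF$. By Axiom SM7 for simplicial sets,
$(v_0,v_1):V\to LF\times_{LG}LF$ is a Kan fibration and $v_0$ is an
acyclic Kan fibration. Put
$$E=G\times_{PG}PF,\qquad Z=F\times_{PF}RV,$$
where the second pullback is formed with $\eta$ and $Rv_0$.

By adjunction, a map $B\to E$ is a map $b:B\to G$ together with a lifting
$LB\to LF$ of $Lb$. A map $B\to Z$ is a map $a:B\to F$ together with a
homotopy $LB\times\Delta^1\to LF$ that starts at $La$ and is constant over
$LG$. Let $g:E\to G$ and $r:Z\to F$ be the projections. Let $c:F\to Z$
equip $a$ with the constant homotopy, and let $q:Z\to E$ record $fa$ and
the end of the homotopy. Then
$$rc=\text{id}_F,\qquad gq=fr,\qquad qc=(f,\eta).$$
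Lemma 4 gives three facts.
\roster
\item"(A)" $g$ is an intermediate fibration, being a pullback of $R(Lf)$.
\item"(B)" $r$ lifts against $C$, being a pullback of $Rv_0$.
\item"(C)" $q$ is a coarse fibration, being the composition
$Z\to F\times_{PG}PF\to G\times_{PG}PF$ of a pullback of $R(v_0,v_1)$ and
a pullback of $f$.
\endroster

We can now prove \cite{L1, Thm\. 19}.

\proclaim{6. Theorem (L\'arusson)} Let $f:F\to G$ be any map of prestacks.
Then $f$ is an intermediate fibration if and only if the following hold
for every Stein inclusion $j:T\to S$.
\roster
\item The map $F(S)\to G(S)\times_{G(T)}F(T)$ is a Kan fibration.
\item For all $a$ and $b$ making the diagram
$$\xymatrix{
T \ar[r]^a \ar[d]_j & F \ar[d]^f \ar[r]^\eta & PF \ar[d]^{Pf} \\
S \ar[r]^b & G \ar[r]^\eta & PG
}$$
commute, $\eta$ induces a weak equivalence from the simplicial set of
liftings in the left square to that of liftings in the outer rectangle.
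\endroster
\endproclaim

\demo{Proof} Condition (1) says that $f$ is a coarse fibration. By Lemma
4(a), we may assume that it holds. We show that being an intermediate
fibration and satisfying (2) are each equivalent to the condition
$$q\text{ lifts against }C.\tag{$*$}$$

{\it Step 1: if $(*)$ holds, then $f$ is an intermediate fibration.}
The map $q$ lifts against all of $\Cal C$, so by (A), $gq$ is an
intermediate fibration. The maps $c$ and $r$ make $f$ a retract of $gq$.

\smallskip
{\it Step 2: if $f$ is an intermediate fibration, then $(*)$ holds.}
For $i:A\to B$ in $C$, consider the map
$$\hat\imath:\ A\cup_{LA\times\{0\}}
\bigl(LA\times\Delta^1\cup LB\times\{1\}\bigr)\longrightarrow
B\cup_{LB\times\{0\}}\bigl(LB\times\Delta^1\bigr).$$
Its target is obtained from its source by attaching first $B$ along $A$,
and then $LB\times\Delta^1$ along
$LA\times\Delta^1\cup LB\times\partial\Delta^1$. Hence
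$\hat\imath\in\Cal C$. Also, $L\hat\imath$ is the anodyne inclusion
$LA\times\Delta^1\cup LB\times\{1\}\to LB\times\Delta^1$. So $f$ lifts
against $\hat\imath$.

By the descriptions of $Z$ and $E$, a square from $i$ to $q$ consists of
maps
$$a:A\to F,\qquad h:LA\times\Delta^1\to LF,\qquad y:LB\to LF,$$
all lying over a map $b:B\to G$, such that $h$ runs from $La$ to $y|LA$.
These form a square from $\hat\imath$ to $f$, whose bottom map is the
projection to $B$ followed by $b$. A lifting in it is a lifting $a':B\to F$
of $b$ extending $a$, together with a homotopy from $La'$ to $y$ that
extends $h$ and is constant over $LG$. This is precisely a lifting $B\to Z$
in the given square.

\smallskip
{\it Step 3: $(*)$ is equivalent to {\rm (2)}.}
Given $j$, $a$, and $b$ as in (2), let $\Cal L_F$, $\Cal L_Z$, $\Cal L_E$
be the simplicial sets of liftings of $b$ to $F$, $Z$, $E$ that restrict
on $T$ to $a$, $ca$, $qca$, respectively. Since $E$ is a pullback, the map
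in (2) is the composition
$$\Cal L_F @>c>> \Cal L_Z @>q>> \Cal L_E.$$
The maps $r:\Cal L_Z\to\Cal L_F$ and $q:\Cal L_Z\to\Cal L_E$ are the
pullbacks of $\langle j,r\rangle$ and $\langle j,q\rangle$ along
$x\mapsto(x,ca)$. By (B), the first is acyclic, and hence so is its section
$c$. By (C), the second is a Kan fibration. Thus (2) says that all the
fibrations $\Cal L_Z\to\Cal L_E$ are acyclic. This holds under $(*)$, since
every $\langle j,q\rangle$ is then an acyclic fibration.

Conversely, assume (2). Each fibre of the Kan fibration
$q(S):Z(S)\to E(S)$ is a fibre of one of the maps $\Cal L_Z\to\Cal L_E$
with $T=\varnothing$, so it is contractible. Hence $q(S)$ is an acyclic
fibration for every Stein manifold $S$. For a Stein inclusion $j:T\to S$,
the map $q(S)$ is $\langle j,q\rangle$ followed by a pullback of the
acyclic fibration $q(T)$. Therefore the fibration $\langle j,q\rangle$ is
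acyclic, which is $(*)$.
\qed\enddemo

\subhead 7. The Oka property \endsubhead
A holomorphic map $f:X\to Y$ is {\it Oka} if, for every Stein inclusion
$T\to S$,
\roster
\item"(i)" the map
$\Cal O(S,X)\to\Cal O(S,Y)\times_{\Cal O(T,Y)}\Cal O(T,X)$ is a Serre
fibration, and
\item"(ii)" in every commuting square of holomorphic maps from $T\to S$ to
$f$, the space of holomorphic liftings includes into the space of
continuous liftings by a weak equivalence.
\endroster
This is form (iv) of the definition in \cite{L1, \S16}. We deduce
\cite{L1, Cor\. 20}, supplying the comparison of $S$ with $|sS|$ that is
indicated there.

\proclaim{8. Corollary (L\'arusson)} The Oka maps are precisely the
holomorphic maps that are intermediate fibrations.
\endproclaim

\demo{Proof} The functor $s$ preserves limits, and it preserves and
reflects fibrations and weak equivalences. So (i) is condition (1) of
Theorem 6. Assume that it holds. Then $f$ is a Serre fibration, as we see
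from $\varnothing\to\frak p$. The squares in (2) are those in (ii), and the
map in (2) factors as
$$s\{\text{holomorphic liftings}\}\to s\{\text{continuous liftings}\}
@>\theta>>\{\text{liftings }S\to PX\}.$$
It remains to show that $\theta$ is a weak equivalence. It is a map between
fibres of the rows of the square
$$\xymatrix{
s\Cal C(S,X) \ar[r] \ar[d] &
s\Cal C(S,Y)\times_{s\Cal C(T,Y)}s\Cal C(T,X) \ar[d] \\
\Hom(sS,sX) \ar[r] & \Hom(sS,sY)\times_{\Hom(sT,sY)}\Hom(sT,sX).
}$$
The rows are Kan fibrations by Axiom SM7 for spaces and for simplicial
sets, since $f$ is a Serre fibration and $S$ can be triangulated with $T$
as a subcomplex.

For manifolds $M$ and $N$, the $n$-simplices of $s\Cal C(M,N)$ and
$\Hom(sM,sN)$ are the continuous maps to $N$ from $M\times|\Delta^n|$ and
$|sM|\times|\Delta^n|$, respectively. The natural map
$s\Cal C(M,N)\to\Hom(sM,sN)$ is precomposition with the homotopy
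equivalence $|sM|\to M$, so it is a weak equivalence. Thus the left
vertical map is a weak equivalence. So is the right one, because both
pullbacks are taken along fibrations induced by $f$ and are therefore
homotopy pullbacks. Hence the induced map $\theta$ of fibres is a weak
equivalence.
\qed\enddemo

\subhead 9. Generators for the intermediate structure \endsubhead
So far we have not needed to know that the intermediate structure is a
model structure. This fact \cite{L1, Thm\. 13} also follows from the proof
above, together with an explicit generating set of acyclic cofibrations,
the lack of which is noted in \cite{L1, \S12}. Let $J$ consist of the maps
$j\po(\Lambda^n_m\to\Delta^n)$, for Stein inclusions $j$ and horns
$\Lambda^n_m$, and the maps $\hat\imath$, for $i\in C$.

\proclaim{10. Proposition} The intermediate fibrations are the maps that
lift against $J$. With the intermediate cofibrations and the acyclic maps,
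they form a proper, simplicial model structure on $\frak S$, cofibrantly
generated by $C$ and $J$.
\endproclaim

\demo{Proof} The maps in $J$ are acyclic and lie in $\Cal C$. A map that
lifts against $J$ is a coarse fibration, satisfies $(*)$ by the argument of
Step 2, and is an intermediate fibration by Step 1.

The rest is formal, as in \cite{J}. Since $\frak S$ is locally presentable,
the small object argument \cite{H, 10.5} applies to any set of maps: it
factors every map as a transfinite composition of pushouts of maps in the
set, followed by a map that lifts against the set. Applied to $C$ and $J$,
it gives the two factorization axioms. Indeed, a map lifting against $C$ is
acyclic (use $\varnothing\to\frak p$), and $L$ takes transfinite
compositions of pushouts of maps in $J$ to anodyne maps.

If $p$ is an acyclic intermediate fibration, write $p=p'i$, where
$i\in\Cal C$ and $p'$ lifts against $C$. Then $i$ is acyclic, so $p$ is a
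retract of $p'$ and lifts against $\Cal C$. The remaining model category
axioms are clear.

Properness is inherited from simplicial sets, because $L$ preserves
pushouts, pullbacks, cofibrations, and fibrations, and detects acyclicity.
Finally, let $i\in\Cal C$ and let $k$ be a monomorphism of simplicial sets.
Then $i\po k\in\Cal C$, since for $i\in C$ this follows from
$(j\po k')\po k=j\po(k'\po k)$. Also, $L(i\po k)=Li\po k$ is acyclic if $i$
or $k$ is. This is Axiom SM7.
\qed\enddemo

\subhead 11. Final remarks \endsubhead
Step 3 derives $(*)$ from (1) and the case $T=\varnothing$ of (2). So, in
the presence of (1), it is enough to check (2) without interpolation. For
prestacks fibrant at $\frak p$, this is obtained by Bousfield localization
in \cite{L1, \S22}. Here it comes from the two-out-of-three property, with
no fibrancy assumption.

The proof of Theorem 6 uses very little about Stein manifolds. It applies
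to any small simplicial category with a terminal object $\frak p$, with
acyclicity tested at $\frak p$. The Stein inclusions may be replaced by the
maps $\varnothing\to S$ together with any set of maps $T\to S$ in the
category that induce monomorphisms at $\frak p$.

\Refs
\widestnumber\key{GKW}

\ref\key BF \by A. K. Bousfield and E. M. Friedlander
\paper Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets
\inbook Lecture Notes in Math. 658 \publ Springer \yr 1978
\pages 80--130 \endref

\ref\key B \by K. S. Brown
\paper Abstract homotopy theory and generalized sheaf cohomology
\jour Trans. Amer. Math. Soc. \vol 186 \yr 1973 \pages 419--458 \endref

\ref\key DI \by D. Dugger and D. C. Isaksen
\paper Weak equivalences of simplicial presheaves
\jour Contemp. Math. \vol 346 \yr 2004 \pages 97--113 \endref

\ref\key F \by F. Forstneri\v c
\paper Oka manifolds: from Oka to Stein and back
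\paperinfo with an appendix by F. L\'arusson
\jour Ann. Fac. Sci. Toulouse Math. (6) \vol 22 \yr 2013
\pages 747--809 \endref

\ref\key FL \by F. Forstneri\v c and F. L\'arusson
\paper Survey of Oka theory
\jour New York J. Math. \vol 17a \yr 2011 \pages 11--38 \endref

\ref\key GJ \by P. G. Goerss and J. F. Jardine
\book Simplicial homotopy theory \bookinfo Progress in Math. 174
\publ Birkh\"auser \yr 1999 \endref

\ref\key GKW \by B. Guo, Y. Kusakabe, and P.-C. Wang
\paper Oka realizations, fundamental groups, and holomorphic cofibrations
\paperinfo arXiv:2610.17044 \yr 2026 \endref

\ref\key H \by P. S. Hirschhorn
\book Model categories and their localizations
\bookinfo Math. Surveys Monogr. 99 \publ Amer. Math. Soc. \yr 2003 \endref

\ref\key I \by V. Isaev
\paper On fibrant objects in model categories
\jour Theory Appl. Categ. \vol 33 \yr 2018 \pages 43--66 \endref

\ref\key J \by J. F. Jardine
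\paper Intermediate model structures for simplicial presheaves
\jour Canad. Math. Bull. \vol 49 \yr 2006 \pages 407--413 \endref

\ref\key L1 \by F. L\'arusson
\paper Model structures and the Oka principle
\jour J. Pure Appl. Algebra \vol 192 \yr 2004 \pages 203--223
\finalinfo arXiv:math/0303355 \endref

\ref\key L2 \by F. L\'arusson
\paper Mapping cylinders and the Oka principle
\jour Indiana Univ. Math. J. \vol 54 \yr 2005 \pages 1145--1159 \endref

\ref\key TV \by B. To\"en and G. Vezzosi
\paper Homotopical algebraic geometry I: topos theory
\jour Adv. Math. \vol 193 \yr 2005 \pages 257--372 \endref

\endRefs

\enddocument
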